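\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{problem}{Normal Form Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\bn}{\bar\nabla}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Cartan algebroids for singular structures]
{Cartan algebroids for\\ singular structures of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether every infinitesimal geometric structure of finite type has
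a Cartan algebroid as a normal form. The answer is yes if the base
manifold is replaced by a canonical manifold over it with contractible
fibres. No transitivity or surjectivity is needed, no reduction is
performed, and the structure kernel and the prolongations may have
variable rank.

On the original manifold the answer is no. In every dimension $n\ge2$ we
give a structure that meets all the hypotheses of Blaom's existence
theorem but one, and whose symmetries are carried by no Cartan algebroid.
For $n\ge4$ it can be chosen to be a $G$-structure. Its Killing fields
are then not those of a Cartan geometry of any type.
\end{abstract}
\maketitle
\tableofcontents

\section{The normal form problem}

Blaom's version of Cartan's method of equivalence \cite{B2} turns a
geometric structure into a Lie algebroid with a compatible connection,
whose parallel sections are the infinitesimal symmetries of the
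structure. The method alternates reduction and prolongation. It stops
without a result if either step produces a bundle of variable rank, and
its main existence theorem assumes transitivity. These limitations are
listed in \cite[\S2.6]{B2}. We determine here what remains true when they
are removed.

This section formulates the problem and reviews earlier work. The results
are stated in Sect.\,\ref{results}.

\subsection{Infinitesimal geometric structures}\label{structures}
Let $\ft$ be a Lie algebroid over a manifold $M$ of dimension $n\ge1$.
Following \cite{B2}, an \emph{infinitesimal geometric structure} is a
subalgebroid $\g\subset J^1\ft$. It is \emph{surjective} if the projection
$a\colon\g\to\ft$ is onto. We do not assume that $a$ has constant rank.

Reduction usually passes to an isotropy subalgebroid, which may fail to be
a subbundle. To allow for this we admit one more datum.

\begin{definition}
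A \emph{singular structure} is a pair $(\g,\gamma)$, where
$\g\subset J^1\ft$ is a subalgebroid and $\gamma\colon\g\to E$ is a
cocycle with values in a representation $E$ of $\g$. That is, $\gamma$ is
a vector bundle morphism with
$\gamma[X,Y]=X\cdot\gamma Y-Y\cdot\gamma X$. A \emph{symmetry} is a local
section $W$ of $\ft$ such that $j^1W$ takes values in $\ker\gamma$. The
\emph{structure kernel} is
$\h:=\ker\gamma\cap(T^*\!M\otimes\ft)$.
\end{definition}

Taking $E=0$ gives back the structures of \cite{B2}. Taking
$\gamma X=X\cdot\sigma$ gives the isotropy of any section $\sigma$ of $E$,
whatever its rank.

\subsection{Finite type}
For $m\in M$ put
\[
 \h_m^{(j)}:=(S^jT_m^*M\otimes\h_m)\cap(S^{j+1}T_m^*M\otimes\ft_m).
\]
The structure has \emph{finite type} if at each point some $\h_m^{(j)}$
vanishes. A single $j$ then serves for all $m$, because the conditions
$\h_m^{(j)}=0$ define increasing Zariski-open subsets of finitely many
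Grassmannians. The space $\h^{(1)}$ is the kernel of the
skew-symmetrization
\[
 \delta\colon T^*\!M\otimes\h\to\Lambda^2T^*\!M\otimes\ft,
\]
called the lower coboundary morphism in \cite{B2}.

\subsection{Associated Cartan algebroids}\label{associated}
A linear connection on a Lie algebroid $C$ is a \emph{Cartan connection}
if the splitting $C\to J^1C$ it defines is a Lie algebroid morphism. With
such a connection, $C$ is a \emph{Cartan algebroid} \cite{B1}.

\begin{definition}
Let $\pi\colon N\to M$ be a surjective submersion with connected fibres.
Let $C$ be a Cartan algebroid over $N$, and $\varphi\colon C\to\ft$ a Lie
algebroid morphism covering $\pi$. A \emph{lift} of a symmetry $W$ defined
on $U\subset M$ is a parallel section $u$ over $\pi^{-1}(U)$ with
$\varphi\circ u=W\circ\pi$.

We say that $C$ \emph{carries the symmetries} if every symmetry, on every
open set $U$, has a lift. We call $C$ an \emph{associated Cartan
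algebroid} if, in addition, lifts are unique and every parallel section
over $\pi^{-1}(U)$ is a lift.
\end{definition}

When $\ft=TM$ the morphism $\varphi$ is determined by the anchor. The
algorithm of \cite{B2}, when it succeeds, produces an associated Cartan
algebroid with $N=M$ and with $\varphi$ a jet projection. Its central
existence result is the following.

\begin{theorem}[{Blaom \cite[Theorem 9.4]{B2}}]
Let $\g\subset J^1\ft$ be surjective, with $\ft$ transitive and
$\h^{(1)}=0$. Suppose that $\g$ is \emph{$\Theta$-reduced}, meaning that
$\g^{(1)}:=J^1\g\cap J^2\ft$ projects onto $\g$. Then $\g$, with a
canonical connection $\nabla^{(1)}$, is an associated Cartan algebroid on
$M$.
\end{theorem}

One would like to keep only the finiteness hypothesis.

\begin{problem}
Does every structure of finite type have an associated Cartan algebroid?
\end{problem}

\subsection{Earlier work}
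Transitivity was removed from prolongation theory by the theory of Spencer
operators of Crainic, Salazar and Struchiner \cite{CSS,Sa}. There the
successive prolongations must still be smooth and surjective.
Beschastnyi, Cattafi and Mestre \cite{BCM} have recently built
intransitive Cartan connections for subriemannian structures of corank
one, again under regularity assumptions.

Enlarging the base is a classical device. A $G$-structure of finite type
determines an absolute parallelism on a tower of bundles \cite{St}, and
rigid structures in the sense of Gromov \cite{Gr} determine parallelisms
on higher frame bundles \cite{CQ}. These constructions start from a
section of a natural bundle. A general subalgebroid of $J^1\ft$ is not
given in this way: its orbits may be singular or non-closed, and its
symmetries may act trivially on all frames.

A Cartan connection over $M$ itself is usually obtained from an invariant
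normalization condition \cite{Mo,Ca}. Such conditions can fail to exist;
see the discussion in \cite{Ca,DDZ}. That failure excludes one
construction for one model. We know of no earlier example excluding all
Cartan connections, canonical or not.

\section{An outline of the results}\label{results}

\subsection{Existence over an enlarged base}\label{exist}
\begin{theorem}
Let $(\g,\gamma)$ be a singular structure with $\h^{(k+1)}=0$, where
$k\ge0$. Then there is a canonical surjective submersion
$\pi\colon N\to M$ with contractible fibres, and a canonical associated
Cartan algebroid $(C,\nabla)$ over $N$, with $C\cong\pi^*J^k\g$ as a
vector bundle.

On any open set $O\subset N$ whose fibres over $M$ are connected, the
parallel sections are exactly the pullbacks of $j^k(j^1W)$, where $W$ is a
symmetry on $\pi(O)$.
\end{theorem}

Canonical means that the construction commutes with isomorphisms of the
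data and with restriction to open sets. The connection is given explicitly
in \eqref{formula}.

In particular, the symmetries on a connected open set $U$ are the fixed
vectors of the holonomy of one linear connection over $\pi^{-1}(U)$. This
holds across all singularities. For instance, the theorem applies with
$k=0$ to a Riemannian metric together with an arbitrary tensor field. When
Theorem \ref{associated} applies, $\nabla$ is the pullback of
$\nabla^{(1)}$ (Corollary \ref{reduced}).

\subsection{Non-existence over the original base}\label{nonexist}
The enlargement cannot be avoided, even for transitive structures.

\begin{theorem}
Let $M=\R^n$ with $n\ge2$. There is a transitive Lie algebroid $\ft$ over
$M$, and a surjective structure $\g\subset J^1\ft$ with $\h^{(1)}=0$, such
that no Cartan algebroid over a neighbourhood of $0$ in $M$ carries the
symmetries of $\g$.

If $n\ge4$ one may take $\ft=TM$, with $\g$ the algebroid of a
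$G$-structure and $G\cong\R^2$. If $n\ge6$ one may also take $G$ to be a
unipotent algebraic group.
\end{theorem}

The Cartan algebroids excluded here may have any rank, may be
intransitive, and may have extra parallel sections. The theorem shows that
the $\Theta$-reduced hypothesis cannot be deleted from Theorem
\ref{associated} in any dimension $n\ge2$. For $n=1$ that hypothesis is
automatic, since $\Lambda^2T^*\!M=0$.

\begin{corollary}
For $n\ge4$ there is a $G$-structure of finite type on $\R^n$ with the
following property. No classical Cartan geometry near $0$, of any type,
has as its local infinitesimal automorphisms exactly the local Killing
fields of the $G$-structure. For $n\ge6$ the example is a rigid structure
of algebraic type in Gromov's sense.
\end{corollary}

\subsection{Limitations}\label{limits}
Finite type is here a condition on the structure kernel. Some structures,
such as subriemannian contact structures, acquire it only after a
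reduction. Constant rank reductions and prolongations preserve symmetries,
so Theorem \ref{exist} may be applied at any stage of the algorithm of
\cite{B2} at which the kernel has finite type.

The examples in Theorem \ref{nonexist} are smooth but not analytic. For
$G$-structures with $\h^{(1)}=0$, one dimension remains open. If $n\le2$,
then either $\h=0$ or $\delta$ is bijective, so an associated Cartan
algebroid on $M$ exists by \cite[Theorems 2.1 and 9.4]{B2}. If $n\ge4$ it
need not exist. We have not decided the case $n=3$.

\subsection{Paper outline}
Sect.\,\ref{prelim} fixes notation. In Sect.\,\ref{cocycle} we write the
symmetry equation as the vanishing of a cocycle with values in a bundle of
constant rank. The cocycle defines an affine action, and in
Sect.\,\ref{construction} a cross-section for this action yields Theorem
\ref{exist}. Sect.\,\ref{geodesics} shows that zeros of parallel sections
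propagate along geodesics. The examples of Sect.\,\ref{examples} have
symmetries that violate this property.

\section{Preliminary notions}\label{prelim}
Everything is smooth. Anchors are denoted by $\#$ and Lie derivatives by
$\Lie$. Section numbers in \cite{B2} refer to its arXiv version.

\subsection{Jets}\label{jets}
For a vector bundle $B$, we identify $T^*\!M\otimes B$ with the kernel of
$J^1B\to B$ by $df\otimes X=j^1(fX)-fj^1X$. We regard $J^{k+1}B$ as a
subbundle of $J^1(J^kB)$. A section $Y$ of $J^kB$ has the form $j^kX$ if
and only if $j^1Y$ takes values in $J^{k+1}B$.

If $B$ is a Lie algebroid then so is $J^kB$, with
$[j^kX,j^kY]=j^k[X,Y]$. The sections $j^kX$ span every fibre, so a
tensorial identity need only be checked on them.

\subsection{Modules and cocycles}\label{modules}
A \emph{$B$-module of order $\le r$} is a vector bundle $F$ with a Lie
algebra action $X\mapsto L_X$ of $\Gamma(B)$ on $\Gamma(F)$, such that
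\[
 L_X(fs)=fL_Xs+df(\#X)\,s
\]
and $(L_Xs)(m)$ depends on $X$ only through $j^r_mX$. This is the same as
a representation of $J^rB$, with $j^rX\cdot s=L_Xs$.

A \emph{cocycle of order $\le r$} is a linear differential operator
$c\colon\Gamma(B)\to\Gamma(F)$ of order $\le r$ satisfying
$c[X,Y]=L_XcY-L_YcX$. This is the same as a Lie algebroid cocycle
$J^rB\to F$, and we use one symbol for both.

Both notions prolong. The bundle $J^kF$ is a module of order $\le r+k$,
with $L_Xj^ks=j^kL_Xs$, and $j^k\circ c$ is a cocycle of order $\le r+k$.

\subsection{Cartan connections}\label{cartan}
A connection $\nabla$ on a Lie algebroid $C$ corresponds to the splitting
$S\colon C\to J^1C$ with $\nabla u=j^1u-Su$. If $\nabla$ is Cartan, it
follows that the bracket of two parallel sections is parallel.

The \emph{associated $C$-connections}, on $C$ and on the tangent bundle of
the base, are
\[
 \bn_XY:=\nabla_{\#Y}X+[X,Y],\qquad \bn_XV:=\#\nabla_VX+[\#X,V].
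\]
The anchor intertwines them. The torsion of the first is the skew tensor
\begin{equation}\label{torsion}
 T(X,Y)=\bn_XY-\nabla_{\#X}Y=\nabla_{\#Y}X-\nabla_{\#X}Y+[X,Y].
\end{equation}
If $\nabla$ is Cartan then $\bn$ is flat, and the converse holds when $C$
is transitive \cite[\S\S4.2, 4.3]{B2}. For Cartan $\nabla$, the curvature
formula of \cite[Proposition 3.8]{B2} therefore reads
\begin{equation}\label{bianchi}
 (\bn_ZT)(X,Y)=\curv\nabla\,(\#X,\#Y)Z .
\end{equation}

\section{Symmetries as the kernel of a cocycle}\label{cocycle}
The constructions of this section are versions of the first and second
Spencer operators \cite{Sp}. What matters for us is that they take values
in bundles whose rank does not depend on $\h$.

\subsection{The Spencer operator}\label{spencer}
For a section $X$ of $J^1\ft$ put $DX:=j^1(aX)-X$. This is a section of
$T^*\!M\otimes\ft$, and $D(fX)=fDX+df\otimes aX$. The adjoint
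representation of $J^1\ft$ on $\ft$ is
\begin{equation}\label{adjoint}
 X\cdot W=[aX,W]+(DX)(\#W).
\end{equation}
It makes $T^*\!M\otimes\ft$ a module, with
$(L_X\alpha)(V):=X\cdot\alpha(V)-\alpha([\#X,V])$. Note that
$L_{fX}\alpha=fL_X\alpha+df\otimes\alpha(\#X)$.

\begin{lemma}[cf.\ \cite{CSS}]
$D[X,Y]=L_XDY-L_YDX$.
\end{lemma}
\begin{proof}
Let $\Lambda(X,Y)$ be the left side minus the right side. It is skew, and
it vanishes when $X$ and $Y$ are $1$-jets of sections. The Leibniz rules
above give
\[
 \Lambda(X,fY)-f\Lambda(X,Y)
 =df\otimes\bigl(a[X,Y]-X\cdot aY+(DX)(\#Y)\bigr),
\]
which vanishes by \eqref{adjoint}. So $\Lambda$ is tensorial, and hence
zero.
\end{proof}

\subsection{A cocycle with symbol kernel $\h^{(1)}$}\label{c0}
The symbol of $D$ on $\g$ has kernel $T^*\!M\otimes\ker a$, which is too
large. We therefore adjoin the integrability condition of the equation
$DX=0$. Put
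\begin{gather*}
 Q:=\frac{J^1(T^*\!M\otimes\ft)}{S^2T^*\!M\otimes\ft},\qquad
 F_0:=Q\oplus J^1E,\\
 c_0X:=\bigl([j^1DX],\,j^1(\gamma X)\bigr),\qquad X\in\Gamma(\g).
\end{gather*}

\begin{proposition}
$F_0$ is a $\g$-module of order $\le1$, and $c_0$ is a cocycle of order
$\le1$. Moreover:
\begin{enumerate}
\item[(a)] $c_0X=0$ if and only if $X=j^1W$ for a symmetry $W$.
\item[(b)] The symbol $T^*\!M\otimes\g\to F_0$ of $c_0$ has kernel
$\h^{(1)}$.
\item[(c)] If $\gamma=0$, the kernel of $c_0\colon J^1\g\to F_0$ is
$\g^{(1)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The summand $J^1E$ is dealt with by \ref{modules}. For $Q$, choose a local
frame of $\ft$, so that $\ft$-valued forms become vector-valued forms. The
class $[j^1\alpha]$ is then the pair $(\alpha,d\alpha)$. We have
$L_X\alpha=\Lie_{\#X}\alpha+A_X\alpha$, where the matrix $A_X$ depends
linearly and pointwise on $X$. Hence
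\[
 d(L_X\alpha)=\Lie_{\#X}d\alpha+A_X\,d\alpha+dA_X\wedge\alpha .
\]
So the action on $J^1(T^*\!M\otimes\ft)$ descends to $Q$, where it involves
only the $1$-jet of $X$. By Lemma \ref{spencer}, $c_0$ is a cocycle.

In the same frame a section of $J^1\ft$ is a pair $X=(w,q)$, consisting of
a vector-valued function and a vector-valued one-form. Then $DX=dw-q$, so
\[
 c_0X=\bigl(dw-q,\,-dq,\,j^1(\gamma X)\bigr).
\]
This has order $\le1$, and (a) is clear. The equations $dw=q$ and $dq=0$
at a point define $J^2\ft$ inside $J^1(J^1\ft)$, which gives (c).

For (b), let $X(m)=0$ and let $\kappa\in T_m^*M\otimes\g_m$ be the
derivative of $X$ at $m$. The first and third components of $c_0X$ vanish
at $m$ exactly when $\kappa\in T_m^*M\otimes\h_m$. In that case
$dq(m)=\delta\kappa$.
\end{proof}

\section{Construction of the Cartan algebroid}\label{construction}
We now prove Theorem \ref{exist}. If $\g=0$, take $N=M$ and $C=0$. Assume
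from now on that $\g\neq0$, and put
\[
 B:=J^{k+1}\g,\qquad
 K:=\ker(B\to J^k\g)=S^{k+1}T^*\!M\otimes\g,\qquad F:=J^kF_0 .
\]
Then $K$ is a non-zero ideal of $B$ with zero anchor. By \ref{modules},
$F$ is a representation of $B$, and $c:=j^k\circ c_0$ is a cocycle
$B\to F$.

On $K$, the map $c$ applies the symbol of $c_0$ in the last slot. By
Proposition \ref{c0}(b), its kernel there is $\h^{(k+1)}=0$. Thus:
\begin{equation}\label{inj}
 c|_K\ \text{is injective.}
\end{equation}
This is the only use of finite type. The kernel of $c$ on all of $B$ may
have variable rank.

\subsection{An affine action}\label{action}
Let $Z\to M$ be the bundle of pairs $(\mu,z)$, where $\mu$ is an inner
product on $F_m$ and $z\in F_m$. We let $B$ act linearly on $\mu$, and
affinely on $z$ by means of $c$.

In detail, $Z$ is open in the representation $H:=S^2F^*\oplus F$. A
section $\lambda$ of $H^*$ defines a fibrewise linear function
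$\ell_\lambda$ on $H$. For $\xi\in\Gamma(B)$, let $\xi_Z$ be the vector
field that projects to $\#\xi$ and satisfies
\[
 \xi_Z\,\ell_\lambda=\ell_{\xi\cdot\lambda}+\langle\lambda,(0,c\xi)\rangle .
\]
The map $\xi\mapsto\xi_Z$ is $C^\infty(M)$-linear. It preserves brackets
because $c$ is a cocycle. For $s\in\Gamma(F)$, the function $\mu(s,z)$ on
$Z$ satisfies
\begin{equation}\label{deriv}
 \xi_Z\bigl(\mu(s,z)\bigr)=\mu(\xi\cdot s,z)+\mu(s,c\xi).
\end{equation}

The pullback of $B$ to $Z$ is then a Lie algebroid, the action algebroid,
with anchor $\xi\mapsto\xi_Z$. For $u=\sum u_i\xi_i$ and
$v=\sum v_i\xi_i$, where $\xi_i\in\Gamma(B)$ and the coefficients are
functions on $Z$, its bracket is
\begin{equation}\label{bracket}
 [u,v]=\sum_{i,j}u_iv_j[\xi_i,\xi_j]
 +\sum_j\bigl(dv_j(\#u)-du_j(\#v)\bigr)\xi_j .
\end{equation}

\subsection{A cross-section}\label{slice}
We normalize the action of $K$ by a cross-section, as in the method of
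moving frames \cite{FO}. Let
\[
 \Sigma:=\{(\mu,z)\in Z:\ \mu(c\kappa,z)=0\ \text{for all }\kappa\in K\}.
\]
By \eqref{inj}, $\Sigma$ is a vector bundle over the bundle of inner
products. It is cut out transversally by the functions $\mu(c\kappa,z)$,
as $\kappa$ runs through a local frame of $K$.

For $\nu=(\mu,z)\in\Sigma$ over $m$, define a bilinear form on
$K_m\times B_m$ by
\begin{equation}\label{b}
 b_\nu(\kappa,\xi):=\mu(c\kappa,c\xi)+\mu(\kappa\cdot c\xi,z).
\end{equation}
This makes sense pointwise, since $\#\kappa=0$. For sections $\kappa$ and
$\xi$, the cocycle identity gives
$\xi\cdot c\kappa=c[\xi,\kappa]+\kappa\cdot c\xi$, and $[\xi,\kappa]$ is a
section of $K$. So \eqref{deriv} shows that
$\xi_Z(\mu(c\kappa,z))=b(\kappa,\xi)$ along $\Sigma$. Therefore
$\xi_Z(\nu)$ is tangent to $\Sigma$ if and only if $\xi$ belongs to
\[
 C_\nu:=\{\xi\in B_m:\ b_\nu(\kappa,\xi)=0\ \text{for all }\kappa\in K_m\}.
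\]

We define
\[
 N:=\{\nu\in\Sigma:\ b_\nu(\kappa,\kappa)>0\ \text{for all non-zero }
 \kappa\in K\}.
\]
This set is open in $\Sigma$. By \eqref{inj} it contains every point
$(\mu,0)$, and for fixed $\mu$ it is convex in $z$. Hence
$\pi\colon N\to M$ is a surjective submersion. Each fibre retracts onto a
convex cone of inner products, and so is contractible.

For $\nu\in N$ the form $b_\nu$ is non-degenerate on $K_m\times K_m$, so
$C_\nu$ is a complement to $K_m$. These spaces form a smooth subbundle
$C\subset\pi^*B$, which projects isomorphically onto $\pi^*J^k\g$.

The bundle $C$ consists of exactly those elements of the action algebroid
over $N$ whose anchor is tangent to $N$. Vector fields tangent to $N$ are
closed under the bracket. So $C$ is a Lie algebroid over $N$, with bracket
\eqref{bracket}, and $C\to B$ is a morphism covering $\pi$. Let $\varphi$
be the composite $C\to B\to\g\to\ft$.

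The next lemma is the reason for letting $\mu$ vary.

\begin{lemma}
If $\xi\in B_m$ and $c\xi=0$, then $\xi\in C_\nu$ for all
$\nu\in\pi^{-1}(m)$. Conversely, if $\xi\in C_\nu$ for all $\nu$ in a
non-empty open subset of $\pi^{-1}(m)$, then $c\xi=0$.
\end{lemma}
\begin{proof}
The first claim is immediate from \eqref{b}. For the second, fix
$\kappa\neq0$ in $K_m$. For each $\mu$ in some open set, the affine
function $z\mapsto b_{(\mu,z)}(\kappa,\xi)$ vanishes on an open subset of
the $\mu$-orthogonal complement of $c(K_m)$. It therefore vanishes at
$z=0$. So $\mu(c\kappa,c\xi)=0$ for an open set of inner products, and
hence for all symmetric bilinear forms $\mu$. Since $c\kappa\neq0$, we get
$c\xi=0$.
\end{proof}

\subsection{The connection}\label{connection}
For $X\in\Gamma(\g)$, let $\tilde X$ be the section of $C$ that projects
to $\pi^*j^kX$. It differs from $\pi^*j^{k+1}X$ by a section of $\pi^*K$.
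Since $K$ is an ideal, \eqref{bracket} gives
\begin{equation}\label{tilde}
 [\tilde X,\tilde Y]=\widetilde{[X,Y]} .
\end{equation}
The $1$-jet of $\tilde X$ at $\nu$ depends only on $j^{k+1}_mX$, where
$m=\pi(\nu)$. So there is a vector bundle morphism
\[
 S\colon\pi^*B\to J^1C,\qquad S(\pi^*j^{k+1}X)=j^1\tilde X .
\]
If $j^{k+1}_mX\in C_\nu$, then $\tilde X(\nu)=j_m^{k+1}X$. Thus $S|_C$
splits $J^1C\to C$, and defines a connection $\nabla$ on $C$.

Explicitly, regard $K$ as a subbundle of $T^*\!M\otimes J^k\g$, and
identify $C$ with $\pi^*J^k\g$. Then for $w\in T_\nu N$,
\begin{equation}\label{formula}
 \boxed{\ \nabla_w\tilde X=\kappa(\pi_*w),\quad\text{where $\kappa\in K_m$
 solves }\ b_\nu(\cdot,\kappa)=b_\nu(\cdot,j^{k+1}_mX).\ }
\end{equation}
Indeed, $\kappa=j^{k+1}_mX-\tilde X(\nu)$. At $z=0$, this $\kappa$ is the
least squares solution of $c\kappa=j^k_m(c_0X)$.

\begin{proposition}
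$\nabla$ is a Cartan connection.
\end{proposition}
\begin{proof}
Choose sections $X_i$ of $\g$ such that the $\xi_i:=j^{k+1}X_i$ form a
local frame of $B$. Let $u=\sum u_i\xi_i$ and $v=\sum v_i\xi_i$ be
sections of $C$. We have $u=\sum u_i\tilde X_i$, since both sides lie in
$C$ and have the same projection to $\pi^*J^k\g$. So
$Su=\sum u_i\,j^1\tilde X_i$ has anchor $\#u$, and likewise $Sv$ has
anchor $\#v$. The Leibniz rule in $J^1C$ gives
\[
 [Su,Sv]=\sum_{i,j}u_iv_j\,j^1[\tilde X_i,\tilde X_j]
 +\sum_j\bigl(dv_j(\#u)-du_j(\#v)\bigr)\,j^1\tilde X_j .
\]
By \eqref{tilde},
$j^1[\tilde X_i,\tilde X_j]=S(\pi^*[\xi_i,\xi_j])$. Comparing with
\eqref{bracket}, we find $[Su,Sv]=S[u,v]$.
\end{proof}

\subsection{Parallel sections}
\begin{proof}[Proof of Theorem \ref{exist}]
Let $W$ be a symmetry and $X=j^1W$. Then $c(j^{k+1}X)=0$, so $\tilde X$ is
parallel by \eqref{b} and \eqref{formula}. Also
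$\varphi\circ\tilde X=W\circ\pi$.

Conversely, let $u$ be parallel on an open set $O$ with connected fibres.
By \eqref{formula}, every $\tilde X$ is parallel along the fibres of
$\pi$. These sections span $C$, so $u$ projects to $\pi^*Y$ for some
section $Y$ of $J^k\g$ over $\pi(O)$.

Fix $\nu\in O$ over $m$, and choose $X'\in\Gamma(\g)$ with
$j^{k+1}_mX'=u(\nu)$. Since $u$ is parallel,
$j^1_\nu u=j^1_\nu\tilde X'$. As $\pi$ is a submersion, this gives
\[
 j^1_mY=j^1_m(j^kX')=u(\nu)\in C_\nu\subset J^{k+1}\g .
\]
By \ref{jets}, $Y=j^kX$ for a section $X$ of $\g$. The same equation shows
that $j^{k+1}_mX\in C_\nu$ for every $\nu\in O\cap\pi^{-1}(m)$. By Lemma
\ref{slice}, $c(j^{k+1}X)=0$, and in particular $c_0X=0$. By Proposition
\ref{c0}(a), $X=j^1W$ for a symmetry $W$, which is determined by
$\varphi\circ u=W\circ\pi$.

Taking $O=\pi^{-1}(U)$ shows that $C$ is an associated Cartan algebroid.
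No choices were made in defining $N$, $C$ or $\nabla$.
\end{proof}

\subsection{The $\Theta$-reduced case}\label{reduced}
We recover Theorem \ref{associated} without its transitivity and
surjectivity hypotheses.

\begin{corollary}
Let $\gamma=0$ and $\h^{(1)}=0$, and take $k=0$. Then $\g$ is
$\Theta$-reduced if and only if $C_\nu$ is constant along each fibre of
$\pi$. In that case $\g$ is an associated Cartan algebroid on $M$, and
$\nabla$ is the pullback of its connection.
\end{corollary}
\begin{proof}
Here $\ker c=\g^{(1)}$, by Proposition \ref{c0}(c). By Lemma \ref{slice},
$\g^{(1)}_m$ is the intersection of the $C_\nu$ with $\pi(\nu)=m$. Each
$C_\nu$ projects isomorphically onto $\g_m$, which gives the equivalence.

If the conditions hold, then $C=\pi^*\g^{(1)}$, so $\g^{(1)}$ is a smooth
complement to $K$. As the kernel of a cocycle it is a subalgebroid. It is
therefore the image of the splitting of a Cartan connection on $\g$. The
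parallel sections are the solutions of $c_0X=0$, and \eqref{formula}
identifies $\nabla$ with the pullback.
\end{proof}

\subsection{Generic points}\label{generic}
Away from a closed nowhere dense set, no enlargement is needed. The
argument is Nomizu's \cite{No}.

By Theorem \ref{exist}, a symmetry on a connected open set is determined
by its germ at any point, and the spaces of germs have dimension at most
$\rank C$. This dimension is therefore lower semicontinuous and bounded.
So it is locally constant on an open dense set, where the symmetries form
a local system of Lie algebras. On each component of that set, the
corresponding flat bundle is locally an action algebroid. With $\varphi$
given by evaluation, it is an associated Cartan algebroid.

\section{Geodesics and zeros of parallel sections}\label{geodesics}

\subsection{Propagation of zeros}\label{propagate}
Let $(C,\nabla)$ be any Cartan algebroid. A \emph{geodesic} is a curve
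$\alpha(t)$ in $C$, over a base curve $x(t)$, with $x'=\#\alpha$ and
$\nabla_{x'}\alpha=0$. It exists for small $|t|$, for any initial value
$v=\alpha(0)$.

Along a geodesic, \eqref{torsion} reads
\[
 \bn_\alpha Y=\nabla_{x'}Y+T(\alpha,Y).
\]
Let $\tau_t\colon C_{x(0)}\to C_{x(t)}$ be parallel transport for
$\bn_\alpha$. It preserves $\ker\#$, because the anchor intertwines the
two associated connections.

The following lemma extends to Cartan algebroids an observation of \v Cap
and Melnick on parabolic geometries \cite[Proposition 2.5]{CM}.

\begin{lemma}
Put $P:=T(v,\cdot)$, and let $Y\in C_{x(0)}$ satisfy $\#P^jY=0$ for all
$j\ge0$. Then $Y(t):=\tau_te^{tP}Y$ is $\nabla$-parallel along $x(t)$, and
$\#Y(t)=0$.
\end{lemma}
\begin{proof}
Since $T$ is skew, $\bn_\alpha\alpha=0$. Let $Y'\in C_{x(0)}$ have zero
anchor. By \eqref{bianchi},
\[
 \bn_\alpha\bigl(T(\alpha,\tau_tY')\bigr)
 =(\bn_\alpha T)(\alpha,\tau_tY')
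 =\curv\nabla\,(x',\#\tau_tY')\,\alpha=0 .
\]
Hence $T(\alpha,\tau_tY')=\tau_tPY'$.

By hypothesis $e^{tP}Y$ has zero anchor for every $t$. So $\#Y(t)=0$, and
\[
 \bn_\alpha Y(t)=\tau_tPe^{tP}Y=T(\alpha,Y(t)).
\]
This says that $\nabla_{x'}Y(t)=0$.
\end{proof}

\subsection{A symmetry on one side of a hyperplane}\label{oneside}
Now let $M=\R^n$, with coordinate fields $\partial_1,\dots,\partial_n$.

\begin{proposition}
Let $W$ be a section of $\ft$ with $\#W=\partial_1$, which is a symmetry
on $\{x_1<0\}$. Let $X$ be a symmetry on $\R^n$ such that
$\#(\ad_W^jX)(0)=0$ for all $j\ge0$. Suppose that a Cartan algebroid $C$
over a neighbourhood of $0$ carries the symmetries.

Then there is a geodesic with $x(0)=0$ and $x'(0)=\partial_1$, and there
are elements $Y_j\in C_0$ with $\#Y_j=0$ and
$\varphi Y_j=(\ad_W^jX)(0)$, such that
\[
 X(x(t))=\varphi\,\tau_t\sum_{j\ge0}\frac{t^j}{j!}\,Y_j
\]
for small $|t|$. In particular, $\#X(x(t))=0$.
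\end{proposition}
\begin{proof}
We may assume that the neighbourhood is a ball $U$. Let $\hat X$ be a lift
of $X$ over $U$, and $\hat W$ a lift of $W$ over $U\cap\{x_1<0\}$. Along
the negative $x_1$-axis, $\hat W$ solves a linear differential equation
whose coefficients are smooth up to the origin. It therefore has a limit
$v\in C_0$, and $\#v=\partial_1$.

The sections $\hat X_j:=\ad_{\hat W}^j\hat X$ are parallel on the half
ball, and $\varphi\hat X_j=\ad_W^jX$. By \eqref{torsion},
$\hat X_{j+1}=T(\hat W,\hat X_j)$. So along the axis $\hat X_j$ tends to
$Y_j:=P^j\hat X(0)$, where $P=T(v,\cdot)$. By continuity,
$\varphi Y_j=(\ad_W^jX)(0)$, and hence $\#Y_j=0$.

Apply Lemma \ref{propagate} to $Y=\hat X(0)$. Since $\hat X$ is parallel,
$\hat X(x(t))=\tau_te^{tP}\hat X(0)$. Now apply $\varphi$.
\end{proof}

\section{Structures with no associated Cartan algebroid}\label{examples}
The examples of \ref{Gex} and \ref{tex} together prove Theorem
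\ref{nonexist}.

\subsection{A $G$-structure in dimension $n\ge4$}\label{Gex}
Fix a smooth function $f$ on $\R$, with $f=0$ on $(-\infty,0]$, $f>0$ on
$(0,\infty)$, and $f'>-1$. Define a frame on $\R^n$ by
\[
 e_3:=\frac{\partial_3}{1+f'(x_1)},\qquad
 e_i:=\partial_i\quad(i\ne3),
\]
with dual coframe $e^i$. Let $E_{ij}$ be the matrix sending $e_j$ to $e_i$
and the other basis vectors to zero. Put
\[
 L_1:=E_{33}+E_{44}+E_{34},\qquad L_2:=E_{21}+E_{34}.
\]
These matrices commute, and generate a closed subgroup $G\cong\R^2$ of
$\mathrm{GL}(n,\R)$. The frame $e$ determines a $G$-structure.

The algebroid $\g\subset J^1(TM)$ of this $G$-structure consists of the
jets of vector fields $V$ for which the matrix of $e_j\mapsto[e_j,V]$ lies
in $\langle L_1,L_2\rangle$. It is surjective, with structure kernel
spanned by $L_1$ and $L_2$.

We check that $\h^{(1)}=0$. Suppose
$\delta(\beta_1\otimes L_1+\beta_2\otimes L_2)=0$. The components along
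$e_4$, $e_2$ and $e_3$ give
\[
 \beta_1\wedge e^4=0,\qquad \beta_2\wedge e^1=0,\qquad
 \beta_1\wedge e^3+(\beta_1+\beta_2)\wedge e^4=0 .
\]
So $\beta_1=r e^4$ and $\beta_2=s e^1$, with
$r\,e^4\wedge e^3+s\,e^1\wedge e^4=0$. Hence $r=s=0$.

Now consider the vector field
\[
 X:=f(x_1)\,\partial_2+(x_3+x_4)\,\partial_3+x_4\,\partial_4 .
\]
The only brackets $[e_j,X]$ that are not identically zero are
\[
 [e_1,X]=f'e_2,\qquad [e_3,X]=e_3,\qquad [e_4,X]=(1+f')e_3+e_4 .
\]
Their matrix is $L_1+f'L_2$, so $X$ is a symmetry. On $\{x_1<0\}$ the
frame is constant, so $W:=\partial_1$ is a symmetry there. Moreover
$X(0)=0$, and $\ad_W^jX=f^{(j)}\partial_2$ vanishes at $0$ for $j\ge1$.

Suppose a Cartan algebroid near $0$ carried the symmetries. By Proposition
\ref{oneside}, $X$ would vanish along a curve through $0$ with initial
velocity $\partial_1$. But $X$ has no zeros in $\{x_1>0\}$. This is a
contradiction.

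For $n\ge6$, keep the frame and $L_2$, and use instead
\[
 L_1:=E_{34}+E_{56},\qquad
 X:=f(x_1)\,\partial_2+x_4\,\partial_3+x_6\,\partial_5 .
\]
All products $L_iL_j$ now vanish, so $G=I+\langle L_1,L_2\rangle$ is
unipotent and algebraic. The equations for $\h^{(1)}$ become
\[
 \beta_1\wedge e^6=\beta_2\wedge e^1=(\beta_1+\beta_2)\wedge e^4=0,
\]
and again force $\beta_1=\beta_2=0$. The matrix of $[e_j,X]$ is again
$L_1+f'L_2$, and the rest of the argument is unchanged.

\begin{proof}[Proof of Corollary \ref{nonexist}]
Let $\omega$ be a classical Cartan connection on a principal $H$-bundle
$\mathcal P$. The algebroid $T\mathcal P/H$ has a connection defined by
$\omega(\nabla_{\#Y}X)=(\Lie_X\omega)(Y)$, for $H$-invariant vector fields
$X$ and $Y$; compare \cite{B1}. Then $\omega(\bn_XY)=X(\omega(Y))$, so
$\bn$ is flat and $\nabla$ is Cartan. The parallel sections are the
infinitesimal automorphisms of $\omega$. The claim now follows from the
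examples above. A $G$-structure of finite type with $G$ algebraic is a
rigid structure of algebraic type \cite{Gr}.
\end{proof}

\subsection{An example in every dimension $n\ge2$}\label{tex}
Let $\mathcal E:=M\times\R^{n+1}$, with sections written
$p=(p_0,\dots,p_n)$. Let $\ft:=TM\oplus\mathcal E$ be the transitive Lie
algebroid with bracket
\[
 [(V,p),(V',p')]=\bigl([V,V'],\,dp'(V)-dp(V')\bigr).
\]
Then $J^1\ft=J^1(TM)\oplus J^1\mathcal E$. The summand
$J^1\mathcal E=\mathcal E\oplus(T^*\!M\otimes\mathcal E)$ is an abelian
ideal, on which $j^1V$ acts by $(p,q)\mapsto(dp(V),\Lie_Vq)$.

Fix a smooth function $\lambda$ on $\R$, with $\lambda=1$ on $(-\infty,0]$
and $\lambda>1$ on $(0,\infty)$. Put $\theta^i:=\lambda(x_1)\,dx_i$. The
isotropy $\g_\theta\subset J^1(TM)$ of this coframe is a subalgebroid that
projects isomorphically onto $TM$. Define
\[
 R:=\{(p,q)\in J^1\mathcal E:\ q_0=p_1\theta^1,\ \text{and }
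 (q_1,\dots,q_n)\in\R\,(\theta^1,\dots,\theta^n)\}.
\]
The bundle $R$ has a frame with constant coefficients relative to
$\theta$, and $\g_\theta$ annihilates this frame. So
$\g:=\g_\theta\oplus R$ is a subalgebroid of $J^1\ft$, and it is
surjective.

Its structure kernel is spanned by $(0,\theta^1,\dots,\theta^n)$. Since
$n\ge2$, the equations $\beta\wedge\theta^i=0$ for all $i$ force
$\beta=0$. Thus $\h^{(1)}=0$.

The section $W:=(\partial_1,0)$ is a symmetry on $\{x_1<0\}$. The section
$X:=(0,p)$, with
\[
 p_0=\int_0^{x_1}s\lambda(s)\,ds,\qquad p_i=x_i\quad(1\le i\le n),
\]
is a symmetry everywhere, because $dp_0=p_1\theta^1$ and
$dp_i=\theta^i/\lambda$. Every $\ad_W^jX=(0,\partial_1^jp)$ has zero
anchor.

Suppose that a Cartan algebroid $C$ near $0$ carries the symmetries, and
write $\varphi=(\#,\psi)$. As $\varphi$ is a morphism,
$\psi[Y,Y']=d(\psi Y')(\#Y)-d(\psi Y)(\#Y')$. Regarding $\psi$ as an
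$\R^{n+1}$-valued form on $C$, we obtain
\[
 (\bn_Y\psi)(Y')=d(\psi Y)(\#Y')-\psi(\nabla_{\#Y'}Y).
\]
This vanishes wherever $\#Y'=0$. Hence $\psi\circ\tau_t=\psi$ on
$\ker\#$, and Proposition \ref{oneside} gives
\[
 p(x(t))=\sum_{j\ge0}\frac{t^j}{j!}\,\partial_1^jp(0)
 =\bigl(t^2/2,\ t,\ 0,\dots,0\bigr).
\]
So $x_1(t)=t$ and $\int_0^ts\lambda(s)\,ds=t^2/2$ for small $t>0$. This
contradicts $\lambda>1$, and completes the proof of Theorem
\ref{nonexist}. \qed

\subsection{How much enlargement is needed}
In the example of \ref{Gex}, the symmetry $X$ must act without fixed
points on the fibre of any enlargement.

\begin{proposition}
Let $C$ be an associated Cartan algebroid for the $G$-structure of
\ref{Gex}, over any $\pi\colon N\to M$, and let $\hat X$ be the lift of
$X$. Then $\#\hat X$ is a nowhere vanishing vector field on $\pi^{-1}(0)$.
\end{proposition}
\begin{proof}
The field $\#\hat X$ is tangent to $\pi^{-1}(0)$, since $X(0)=0$. Suppose
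it vanishes at $\nu\in\pi^{-1}(0)$. Choose a curve in $N$ that ends at
$\nu$ and covers a segment of the negative $x_1$-axis. Along it, the lift
$\hat W$ of $\partial_1$ has a limit $v\in C_\nu$, with
$\pi_*\#v=\partial_1$.

We have $[W,X]=0$ on $\{x_1<0\}$, and lifts are unique, so
$T(\hat W,\hat X)=[\hat W,\hat X]=0$. In the limit,
$T(v,\hat X(\nu))=0$. By Lemma \ref{propagate}, $\#\hat X$ vanishes along
the geodesic with initial value $v$. Then $X$ vanishes along a curve in
$M$ with initial velocity $\partial_1$, which is impossible.
\end{proof}

So in Theorem \ref{exist} one cannot replace $N$ by a product of $M$ with
a factor on which the symmetries act trivially. Nor can one use a bundle
whose fibre is compact with non-zero Euler characteristic.

\begin{remark}
The open dense set in \ref{generic} cannot be improved to a set of full
measure. The argument of \ref{Gex} is local, and the $G$-structure is
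invariant under translation in $x_2,\dots,x_n$. So the argument applies on
every hyperplane $x_1=s$ such that $f$ vanishes just to the left of $s$
and is positive just to the right.

Given a closed nowhere dense set $\Delta\subset\R$, let $f$ be a sum of
sufficiently small bumps, supported in pairwise separated intervals of
$\R\setminus\Delta$ whose left ends accumulate at every point of $\Delta$.
The points near which no Cartan algebroid carries the symmetries form a
closed set. This set then contains $\Delta\times\R^{n-1}$, which may have
positive measure.
\end{remark}

\end{document}
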